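\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{On cotangent manifolds, complex structures and type change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} A generalized complex structure $\J$ and a linear
connection $D$ on a manifold $M$ define an almost complex structure
$J^{\J,D}$ on $T^{*}M$. David characterized its integrability when $\J$ is
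symmetric or skew-symmetric and has constant type. We drop both hypotheses
and describe the points where the type changes. If $J^{\J,D}$ is integrable,
then $\J$ determines near every point a transverse holomorphic singular
foliation. For real analytic data, the foliations which occur on $\C^{m}$ are
exactly those with $m$ commuting generators. For smooth data such generators
exist formally, but may diverge. Integrability forces constant type when $\J$
is symmetric, and also when $\J$ is skew-symmetric and $\dim M\leq 4$; the
bound is sharp. The main tool is that finitely generated $\db$-stable modules
of smooth vector functions have holomorphic generators, a fact proved by Pali
under a finite resolution hypothesis.

\section{Introduction}

{\bf Motivation.} Let $M$ be a manifold of dimension $n$ and
$\mathbb{T}M=TM\oplus T^{*}M$. As in \cite{david,nan}, a generalized complex
structure is any field $\J$ of endomorphisms of $\mathbb{T}M$ with
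$\J^{2}=-\mathrm{Id}$. A linear connection $D$ identifies the tangent bundle
of $T^{*}M$ with the pull-back of $\mathbb{T}M$, and so turns $\J$ into an
almost complex structure $J^{\J,D}$ on $T^{*}M$. Instances of this
construction appear in special geometry \cite{alek} and in the work of
Nannicini \cite{nan,nan2}, who computed the Nijenhuis tensor for certain
structures compatible with the canonical symplectic form of $\mathbb{T}M$.
The related notion of integrability of $\J$ with respect to $D$ was studied
recently in \cite{ricc}.

The main theorem of David (\cite{david}, Theorem 16) expresses the
integrability of $J^{\J,D}$ in terms of the projection
$E\subset T^{\C}M$ of the holomorphic bundle of $\J$ and of a bilinear form
$\alpha$. It has two hypotheses. The structure $\J$ must be symmetric or
skew-symmetric for the canonical metric of $\mathbb{T}M$, and $E$ must have
constant rank, that is, $\J$ must have constant type. A criterion without these
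hypotheses is easy to write down, but it does not tell us what happens at a
point where the type changes, nor whether such points exist. For Courant
integrable structures the corresponding problem was solved by Bailey
\cite{bailey}, building on \cite{ab}: they are locally equivalent to products
of a symplectic and a holomorphic Poisson structure. Our aim is to find the
local structure of $E$, at every point and for every $\J$, when the
integrability condition is that of $J^{\J,D}$.\\

{\bf Structure of the paper.} In Section \ref{basic} we replace $E$ by a
module $\E$ of vector fields and extend the criterion of \cite{david} to all
$\J$ (see Proposition \ref{criterion}). We then prove that a symmetric
structure whose module $\E$ is involutive has constant type (see Theorem
\ref{symmetric}).

Section \ref{stable} is analytic and independent of the others. We show that a
smooth matrix $f$ with $\db f=fa$, where $a$ is smooth, becomes holomorphic
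after multiplication on the right by an invertible matrix (see Theorem
\ref{dbar}). No flatness is assumed for $a$. Pali \cite{pali} obtained
holomorphic generators under the assumption that the module generated by $f$
has a finite free resolution over the smooth functions. Gong and Rosay
\cite{gong} treated a single function, under much weaker regularity
assumptions.

Section \ref{main-section} contains our main result, Theorem \ref{main}. If
$J^{\J,D}$ is integrable, then near any point there are coordinates
$(t,z)\in\R^{\delta}\times\C^{m}$ in which $\E$ is generated by the
$\partial_{t_{i}}$, the $\partial_{\bar z_{j}}$ and a module $\F$ of
holomorphic vector fields on $\C^{m}$. At points of constant type $\F=0$, and
this is the normal form of Nirenberg \cite{nirenberg}. In general, the type
jumps along complex analytic sets. For real analytic data we determine exactly
which modules $\F$ occur, both for arbitrary and for skew-symmetric $\J$. For
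smooth data we prove that the same conditions hold at the level of formal
power series; we do not claim that the formal conditions are sufficient.

Section \ref{applications} draws the consequences. A skew-symmetric structure
with $J^{\J,D}$ integrable can change type only at points of type at least
three (see Theorem \ref{skew}). The constant type hypothesis of \cite{david}
is therefore superfluous in the symmetric case, and in the skew-symmetric case
up to dimension four (see Corollary \ref{final}). In each even dimension from six
on there are compact skew-symmetric examples with type change (see Example
\ref{compact}). Finally, Example \ref{divergent} shows that the
formal statement for smooth data cannot be improved to a convergent one.

\section{Generalized complex structures of variable type}\label{basic}

\subsection{The module of a generalized complex structure}

Let $L\subset\mathbb{T}^{\C}M$ be the $i$-eigenbundle of $\J$ and
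$\rho:\mathbb{T}^{\C}M\rightarrow T^{\C}M$ the projection. We set
$$
E:=\rho(L),\quad K:=L\cap (T^{\C}M)^{*},\quad
P:=\rho\circ\J\vert_{T^{*}M},\quad \E:=\rho(\Gamma(L)).
$$
The ranks of $E$ and $K$ may vary. We regard $\E$ as a sheaf of modules over
the smooth complex functions, and we call it involutive if it is closed under
the Lie bracket. The {\it type} of $\J$ at $x$ is
$\mathrm{codim}\,E_{x}=\dim K_{x}$. A point is {\it regular} if the type is
constant near it. By semicontinuity, the regular points form a dense open set.

\begin{lem}\label{linear}
Every complex vector field lies in $\E+\bar\E$, and $\E\cap\bar\E$ consists of
the fields $P\xi$, with $\xi$ a complex $1$-form. At a point of type $m$, the
rank of $P$ is $n-2m$.
\end{lem}

\begin{proof}
The first claim follows from $L\oplus\bar L=\mathbb{T}^{\C}M$. Since
$\xi-i\J\xi$ and $\xi+i\J\xi$ are sections of $L$ and $\bar L$, we have
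$P\xi\in\E\cap\bar\E$. Conversely, if $\rho u=\rho v$ with $u\in\Gamma(L)$ and
$v\in\Gamma(\bar L)$, then $\xi=u-v$ is a $1$-form and $P\xi=2i\rho u$. The
same arguments apply at a point $x$, so the rank of $P_{x}$ is
$\dim(E_{x}\cap\bar E_{x})=n-2m$.
\end{proof}

Let $F\subset T^{\C}M$ be the annihilator of $K$. There is a well defined
bilinear form $\alpha$ on $E\times F$, given by $\alpha(X,Z)=\xi(Z)$ for
$X+\xi\in L$, and
$$
L=\{X+\xi,\ X\in E,\ \xi\vert_{F}=i_{X}\alpha\}.
$$
If $\J$ is symmetric for the canonical metric of $\mathbb{T}M$, then
$L^{\perp}=\bar L$ and $F=\bar E$. If $\J$ is skew-symmetric, then
$L^{\perp}=L$ and $F=E$. In these cases $(E,\alpha)$ are the data used in
\cite{david}.

\subsection{The integrability criterion}

We write $R^{D}_{X,Y}=D_{[X,Y]}-[D_{X},D_{Y}]$ and use the bracket
$$
[X+\xi,Y+\eta]_{D}:=[X,Y]+D_{X}\eta-D_{Y}\xi
$$
of \cite{nan}. The next proposition follows from the computation in
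\cite{david}, whose main theorem is the equivalence of {\it a)} and {\it c)}
for symmetric or skew-symmetric $\J$ of constant type.

\begin{prop}\label{criterion}
For any $\J$ and $D$, the following are equivalent:

a) $J^{\J,D}$ is integrable;

b) $\Gamma(L)$ is closed under $[\cdot,\cdot]_{D}$, and $R^{D}_{X,Y}\gamma\in K$
for all $X,Y\in E$ and all covectors $\gamma$;

c) over the set of regular points, $E$ is involutive,
$D_{\Gamma(E)}\Gamma(F)\subset\Gamma(F)$, $R^{D}\vert_{E\times E}F=0$ and, for
$X,Y\in\Gamma(E)$ and $Z\in\Gamma(F)$,
\begin{equation}\label{closed}
X\alpha(Y,Z)-Y\alpha(X,Z)-\alpha(Y,D_{X}Z)+\alpha(X,D_{Y}Z)=\alpha([X,Y],Z).
\end{equation}
When they hold, $\E$ is involutive and, for any $1$-forms $\xi,\eta$,
\begin{equation}\label{PP}
[P\xi,P\eta]=P(D_{P\xi}\eta-D_{P\eta}\xi).
\end{equation}
\end{prop}

\begin{proof}
Lift the sections of $\mathbb{T}M$ to vector fields on $T^{*}M$, the vector
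part horizontally and the form part vertically. At $\gamma\in T^{*}M$, the Lie
bracket of the lifts of $u$ and $v$ is
$[u,v]_{D}+R^{D}_{\rho u,\rho v}\gamma$. Separating the terms constant and
linear in $\gamma$, we see that {\it a)} and {\it b)} are equivalent.

Since the Nijenhuis tensor is continuous, it is enough to compare {\it b)} and
{\it c)} over the regular set. There the two curvature conditions are dual to
each other. For $\kappa\in\Gamma(K)$ we have
$[u,\kappa]_{D}=D_{\rho u}\kappa$, so {\it b)} implies that $K$, and hence
$F$, is preserved by $D_{\Gamma(E)}$. Given this, the bracket of two sections
$X+\xi$, $Y+\eta$ of $L$ lies in $L$ precisely when $[X,Y]\in\Gamma(E)$ and
(\ref{closed}) holds for all $Z\in\Gamma(F)$.

Involutivity of $\E$ follows from $\rho[u,v]_{D}=[\rho u,\rho v]$. Since
$\Gamma(L)$ and $\Gamma(\bar L)$ are both closed under the bracket,
$$
[\J u,\J v]_{D}-[u,v]_{D}=\J\left([\J u,v]_{D}+[u,\J v]_{D}\right)
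$$
for all $u,v$. Taking $u=\xi$, $v=\eta$ and applying $\rho$ gives (\ref{PP}).
\end{proof}

\subsection{Symmetric structures}

We will use the following consequence of the Leibniz rule. If a derivation $X$
and a matrix $\varphi$ satisfy $X(\varphi)=b\varphi+\varphi c$ for some
matrices $b,c$, then $X$ preserves the ideal of $j\times j$ minors of
$\varphi$, for every $j$.

\begin{thm}\label{symmetric}
Let $\J$ be a symmetric generalized complex structure on a connected manifold.
If $\E$ is involutive, in particular if $J^{\J,D}$ is integrable for some
$D$, then $\J$ has constant type.
\end{thm}

\begin{proof}
Work with germs at a point. Let $\varphi$ be the $n\times n$ matrix of
$\rho\vert_{L}$ with respect to a frame of $L$ and real coordinates, and let
$I_{j}$ be the ideal of its $j\times j$ minors. The columns of $\varphi$
generate $\E$. For $X\in\E$, involutivity gives
$X(\varphi)=b\varphi+\varphi c$, with $b$ the Jacobian matrix of $X$. Thus
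$\E$ preserves $I_{j}$.

The cokernel of $\varphi$ is the quotient of $\Gamma(\mathbb{T}^{\C}M)$ by the
sections of $L$ and the $1$-forms. It is therefore also the cokernel of the
natural map $(T^{\C}M)^{*}\rightarrow\mathbb{T}^{\C}M/L$. Because
$\bar L^{\perp}=L$, the canonical metric identifies $\mathbb{T}^{\C}M/L$ with
$\bar L^{*}$, and this map with a constant multiple of the transpose of
$\rho\vert_{\bar L}$. Hence $\varphi$ and $\bar\varphi^{\,t}$ present the same
module. By Fitting's lemma they have the same ideals of minors, that is,
$I_{j}=\bar I_{j}$.

It follows that $I_{j}$ is preserved by $\bar\E$ too, and so by all vector
fields. The row $\mu$ of $j\times j$ minors then satisfies a linear equation
$d\mu=\mu c'$. By uniqueness for ordinary differential equations, $\mu$
vanishes near the point if it vanishes at the point. Thus each set
$\{\mathrm{rank}\,\varphi<j\}$ is open and closed.
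\end{proof}

\section{Modules stable under $\db$}\label{stable}

The result of this section is the following.

\begin{thm}\label{dbar}
Let $f$ be a smooth $s\times r$ matrix defined near $0\in\C^{m}$, with
$\db f=fa$ for an $r\times r$ matrix $a$ of smooth $(0,1)$-forms. Then there is
a smooth invertible matrix $g$ such that $fg$ is holomorphic near $0$.
\end{thm}

We use $L^{2}$ methods to produce holomorphic elements of the module generated
by $f$, and the Noether property to show that there are enough of them. This
combination is familiar from Nadel's proof of the coherence of multiplier
ideals (see \cite{demailly}).

\begin{notations}{\rm
We denote by $\mathcal C$ and $\Oh$ the sheaves of smooth and of holomorphic
complex functions, and by a hat the completion of a stalk. For a smooth
function or matrix $\phi$, let $\phi_{y}$ be the sum of those terms of its
Taylor series at $y$ which do not involve $\overline{z-y}$. The map
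$\phi\mapsto\phi_{y}$ is a homomorphism of $\Oh_{y}$-algebras
$\mathcal C_{y}\rightarrow\hat\Oh_{y}$. If $A$ is an analytic set with ideal
sheaf $\mathcal I$, a smooth matrix $\phi$ is called {\it stable along $A$} if
$\db\phi\equiv\phi a$ modulo $\mathcal I\mathcal C$, for some smooth $a$.}
\end{notations}

\subsection{Classical facts}

We need the following results.

(A) (Malgrange \cite{malgrange}, Chapter VI.) The ring $\mathcal C_{0}$ is
faithfully flat over $\Oh_{0}$, and over the ring of real analytic germs. Let
$H$ be a holomorphic matrix and $u$ a smooth column. If, at each $y$ near $0$,
the Taylor series of $u$ is a combination of the columns of $H$ with
coefficients in $\C[[z-y,\overline{z-y}]]$, then $u=Hc$ near $0$, with $c$
smooth.

(B) (H\"ormander--Bombieri; \cite{hormander}, Theorem 4.4.4.) If $\psi$ is
plurisubharmonic on a ball $B$ and $e^{-\psi}$ is integrable near some point,
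there is a holomorphic $h\not\equiv0$ with $\int_{B}|h|^{2}e^{-\psi}<\infty$.

(C) (Brian\c con--Skoda \cite{bs}.) If holomorphic germs at a point of
$\C^{d}$, $d\geq1$, satisfy $|h|\leq C\sum|v_{j}|$, then $h^{d}$ lies in the
ideal generated by the $v_{j}$.

(D) (Rees; a special case of \cite{ass}.) For a reduced analytic germ $(A,y)$ of
pure dimension, there is $c$ such that any $h\in\Oh_{A,y}$ with
$h=O(|z-y|^{k+c})$ lies in the $k$-th power of the maximal ideal.

(E) (See \cite{demailly}, Chapter II.) An irreducible germ $(A,0)$ of dimension
$d$ has a representative, with connected regular part, which is a finite
branched covering $p:A\rightarrow B$ of a ball $B\subset\C^{d}$, where $p$ is
linear and $p^{-1}(0)=\{0\}$. There is $w\in\Oh_{A,0}$, $w\neq0$, whose product
with any bounded holomorphic function, defined off a proper analytic subset of
$A$, lies in $\Oh_{A,0}$.

We also note that any $e$ linear forms on a fixed space satisfy, by homogeneity
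and compactness,
\begin{equation}\label{gauss}
\|\ell_{1}\|\cdots\|\ell_{e}\|\leq C\|\ell_{1}\cdots\ell_{e}\| .
\end{equation}

\subsection{Stable matrices along an irreducible germ}

In this subsection $A$ is an irreducible analytic germ at $0$ (possibly the
whole space) and $y$ denotes a point of $A$ close to $0$.

\begin{lem}\label{gauge}
Let $\phi$ be stable along $A$. Modulo $\mathcal I$, the Taylor series of $\phi$
at $y$ equals $\phi_{y}g$, for an invertible formal matrix $g$. If
$\phi^{k}$ is the part of $\phi_{y}$ of degree less than $k$, then on $A$, near $y$,
\begin{equation}\label{compare}
|\phi|\leq C_{k}(|\phi^{k}|+|z-y|^{k}),\quad
|\phi^{k}|\leq C_{k}(|\phi|+|z-y|^{k}).
\end{equation}
If $\phi$ vanishes on $A$, then $\phi_{y}=0$ in $\hat\Oh_{A,y}$.
\end{lem}

\begin{proof}
Translate $y$ to the origin and let
$\vartheta=\sum\bar z_{j}\partial_{\bar z_{j}}$. The series $a(\vartheta)$ has
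no term of degree zero in $\bar z$. Hence $\vartheta g=g\,a(\vartheta)$ can be
solved degree by degree in $\bar z$, starting from the identity matrix. Then
$\vartheta(\phi g^{-1})\equiv0$ modulo $\mathcal I$, so
$\phi g^{-1}\equiv\phi_{y}$. Truncation gives (\ref{compare}). If $\phi$
vanishes on $A$, then (\ref{compare}) and (D) show that the entries of
$\phi_{y}$ lie in all powers of the maximal ideal of $\hat\Oh_{A,y}$.
\end{proof}

\begin{lem}\label{row}
Let $\mu$ be a row which is stable along $A$ and not identically zero on $A$.
There is $h\in\Oh_{A,0}$, $h\neq0$, such that $|h|\leq C|\mu|$ on $A$ and, for
all $y$, $h$ belongs to the ideal of $\hat\Oh_{A,y}$ generated by the entries
of $\mu_{y}$.
\end{lem}

\begin{proof}
If $A$ is a point, take $h=1$. Otherwise let $p:A\rightarrow B\subset\C^{d}$ be
as in (E), with $e$ sheets. Points of the fibers of $p$ are counted with
multiplicity.

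Give the trivial bundle of rows the unitary connection with $(0,1)$-part
$\mu\mapsto\db\mu-\mu a$. Over a holomorphic disc in $A_{\mathrm{reg}}$, this is
the Chern connection of a holomorphic bundle, of which $\mu$ is a holomorphic
section. The curvature is bounded on the ambient space. Therefore
$\log|\mu|+C_{0}|z|^{2}$ is plurisubharmonic on $A_{\mathrm{reg}}$, for some
$C_{0}$, and finite almost everywhere. Off the branch locus, the function
$$
\psi(x):=\sum_{y\in p^{-1}(x)}\left(\log|\mu(y)|+C_{0}|y|^{2}\right)
$$
is plurisubharmonic and bounded above, so it extends plurisubharmonically to
$B$. By (B), there is a holomorphic $h_{0}\not\equiv0$ on $B$ with
$\int|h_{0}|^{2}e^{-2N\psi}<\infty$, where $N:=de+1$.

We claim that $|h_{0}\circ p|\leq C|\mu|$ near $0$. Fix $y$ and put $x=p(y)$.
For a unit linear form $\ell$, the product $\prod_{y'\in p^{-1}(x')}\ell(y-y')$
is holomorphic in $x'$, uniformly bounded and zero at $x'=x$. By the Schwarz
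lemma and (\ref{gauss}), some $y'\in p^{-1}(x')$ satisfies
$|y-y'|\leq C|x-x'|^{1/e}$. Since $\mu$ is bounded and Lipschitz,
$e^{\psi}\leq C|\mu(y)|$ almost everywhere on the ball with center $x$ and
radius $c|\mu(y)|^{e}$, for a small constant $c$. If $\mu(y)\neq0$, the mean
value inequality on this ball gives
$$
|h_{0}(x)|^{2}\leq C|\mu(y)|^{2N-2de}=C|\mu(y)|^{2}.
$$
The constants do not depend on $y$, and the claim follows by continuity.

Let $h:=(h_{0}\circ p)^{de}$. Fix $y$ and $k$, and let $v=(v_{j})$ be the list
formed by the entries of $\mu^{k}$ and the monomials of degree $k$ in $z-y$. By
(\ref{compare}), $|h_{0}\circ p|\leq C|v|$ near $y$. A small neighborhood of $y$
in $A$ is a branched covering, with $e'\leq e$ sheets, of a neighborhood of
$p(y)$. Taking the product over these sheets, write
$$
\prod_{y'}\Big(\sum_{j}\sigma_{j}v_{j}(y')\Big)=\sum_{\kappa}
\nu_{\kappa}(x')\sigma^{\kappa},
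$$
with $\nu_{\kappa}$ holomorphic. For each constant vector $\sigma$, the function
$\sum\sigma_{j}v_{j}$ is a root of its characteristic polynomial, so it
divides the pull-back of this product in $\Oh_{A,y}$. Hence every
$\nu_{\kappa}\circ p$ belongs to the ideal $(v)\subset\Oh_{A,y}$. From
(\ref{gauss}) we get $|h_{0}|^{e'}\leq C\sum|\nu_{\kappa}|$, and (C) yields
$h\in(v)$. Thus $h$ lies in the sum of $(\mu_{y})$ and the $k$-th power of the
maximal ideal of $\hat\Oh_{A,y}$, for every $k$. Krull's intersection theorem
concludes the proof.
\end{proof}

\begin{lem}\label{matrix}
Let $\phi$ be a $q\times r$ matrix which is stable along $A$ and not identically
zero on $A$. There is $u\in\Oh_{A,0}^{q}$, $u\neq0$, which belongs to
$\phi_{y}\hat\Oh_{A,y}^{r}$ for all $y$.
\end{lem}

\begin{proof}
Let $j$ be the largest size of a minor of $\phi$ which is not identically zero on
the germ $A$. Split $\phi$ into a block $\phi'$ of $j$ rows containing such a
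minor and the block $\phi''$ of the other rows. The row $\mu$ of maximal minors
of $\phi'$ is stable along $A$. Let $h$ be given by Lemma \ref{row}.

On $A_{\mathrm{reg}}\cap\{h\neq0\}$, both $\phi$ and $\phi'$ have rank $j$, so
$\phi''=G\phi'$ for a unique matrix $G$. Stability gives $(\db G)\phi'=0$, so $G$
is holomorphic. By Cramer's rule, $hG$ is bounded. With $w$ as in (E),
$G':=whG$ is holomorphic on $A$. Extend $w$, $h$ and $G'$ holomorphically to the
ambient space. The matrix $wh\phi''-G'\phi'$ is stable along $A$ and vanishes on
$A$. By Lemma \ref{gauge}, $wh\phi''_{y}=G'\phi'_{y}$ over $\hat\Oh_{A,y}$.

Since $h\in(\mu_{y})$, Cramer's rule provides $v\in\hat\Oh_{A,y}^{r}$ with
$\phi'_{y}v=he_{1}$, where $e_{1}$ is the first basis vector. Then
$\phi_{y}(whv)=(wh^{2}e_{1},hG'e_{1})$. The right hand side is a non-zero element
of $\Oh_{A,0}^{q}$, independent of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{dbar}}

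Let $T\subset\Oh_{0}^{s}$ be the module of germs which belong to
$f_{y}\hat\Oh_{y}^{r}$ for all $y$ near $0$. Let $H$ be a matrix whose columns
form a minimal system of generators of $T$, and $\mathcal T\subset\Oh^{s}$ the
coherent sheaf which they generate near $0$. Consider the ideal
$$
\mathfrak a:=\{h\in\Oh_{0},\ hf_{y}\hat\Oh^{r}_{y}\subset\hat{\mathcal T}_{y}
\ \text{for all $y$ near $0$}\}.
$$
We claim that $\mathfrak a=\Oh_{0}$. If not, there is $h_{1}$ such that
$\mathfrak p:=(\mathfrak a:h_{1})$ is prime. Let $A$ be the irreducible germ
defined by $\mathfrak p$. Its ideal sheaf $\mathcal I$ is generated near $0$ by
generators of $\mathfrak p$. Let $\mathcal G\subset\Oh^{s}/\mathcal T$ be the
coherent subsheaf annihilated by $\mathcal I$. The classes of the columns of
$h_{1}f_{y}$ lie in $\hat{\mathcal G}_{y}$, for $y$ near $0$.

A maximal $\Oh_{A,0}$-independent subset of $\mathcal G_{0}$ defines, near $0$,
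an injective morphism $\iota:\Oh_{A}^{q}\rightarrow\mathcal G$ whose cokernel is
annihilated by some $h_{2}\notin\mathfrak p$. Lift $\iota$ to a holomorphic
$s\times q$ matrix $U$ and put $h=h_{1}h_{2}$. The columns of $hf_{y}$ are
combinations of those of $U$ and $H$. By Lemma \ref{gauge}, applied to the whole
space, and by (A),
\begin{equation}\label{division}
hf=U\phi+Hc,
\end{equation}
with $\phi$ and $c$ smooth. Applying $\db$, we find that the columns of
$U(\db\phi-\phi a)$ have coefficients in $T\mathcal C_{0}$. Since $\iota$ is
injective and $\mathcal C_{0}$ is flat over $\Oh_{0}$, the matrix $\phi$ is
stable along $A$.

If $\phi$ vanished on $A$, then Lemma \ref{gauge} and (\ref{division}) would give
$h\in\mathfrak a$, that is, $h_{2}\in\mathfrak p$. So Lemma \ref{matrix}
applies. Lift the resulting vector to $u\in\Oh_{0}^{q}$. For $y\in A$, relation
(\ref{division}) shows that
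$$
Uu\in hf_{y}\hat\Oh_{y}^{r}+\hat{\mathcal T}_{y}\subset f_{y}\hat\Oh_{y}^{r}.
$$
For $y\notin A$, the columns of $U$ already lie in $\mathcal T_{y}$. Hence
$Uu\in T$, which contradicts the injectivity of $\iota$. This proves the claim.

By the claim, Lemma \ref{gauge} and (A), we can write $f=Hc$ with $c$ smooth. By
the definition of $T$, we also have $H=f_{0}b=Hc_{0}b$, with $b$ formal. The
generators $H$ are minimal, so $c(0)b(0)=\mathrm{Id}$. Thus $c$ is surjective
near $0$, and $cg=(\mathrm{Id}\ \ 0)$ for a smooth invertible $g$. Then
$fg=(H\ \ 0)$ is holomorphic. \qed

\section{The local structure at an arbitrary point}\label{main-section}

\begin{defn}\label{adapted}
Let $x$ be a point of type $m$ and $\delta=n-2m$. A chart
$(t,z)\in\R^{\delta}\times\C^{m}$ centered at $x$ is adapted to $\J$ if, near
$x$, $\E$ is generated by the $\partial_{t_{i}}$, the $\partial_{\bar z_{j}}$ and
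an involutive $\Oh_{0}$-module $\F$ of germs of holomorphic vector fields on
$(\C^{m},0)$, vanishing at $0$. We call $\F$ the transverse foliation in this
chart.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $\J$ be any generalized complex structure and $D$ a linear connection on
$M$, such that $J^{\J,D}$ is integrable. Let $x\in M$ be a point of type $m$.

i) There is an adapted chart at $x$.

ii) In any adapted chart, the formal completion of $\F$ is generated by $m$
commuting vector fields $Y_{1},\dots,Y_{m}$. If $\J$ is skew-symmetric, they can
be chosen together with a formal coframe $\omega^{1},\dots,\omega^{m}$ of
$(\C^{m},0)$ such that
\begin{equation}\label{S}
\omega^{a}(Y_{b})+\omega^{b}(Y_{a})=0,\quad 1\leq a,b\leq m.
\end{equation}

iii) If $M$, $\J$ and $D$ are real analytic, there is a real analytic adapted
chart. In any such chart the $Y_{a}$ and $\omega^{a}$ can be chosen convergent.

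iv) Conversely, let $Y_{1},\dots,Y_{m}$ be commuting holomorphic vector fields on
$(\C^{m},0)$, vanishing at $0$, and let $\delta\geq0$. They generate the
transverse foliation, in the standard chart, of a real analytic $\J$ on
$(\R^{\delta}\times\C^{m},0)$ such that $J^{\J,D}$ is integrable for a flat
analytic connection $D$. If $\delta$ is even and (\ref{S}) holds for a
holomorphic coframe, $\J$ can be chosen skew-symmetric.
\end{thm}

The proof occupies the rest of the section.

\subsection{Construction of adapted charts}

We first recall the splitting argument for singular foliations (see e.g.
\cite{as}), in the form needed for complex coefficients.

\begin{lem}\label{split}
Let $\E$ be a finitely generated involutive module of germs of complex vector
fields at $x$, and $S$ a submanifold through $x$. Suppose that
$X_{1},\dots,X_{\delta}\in\E$ are real and that their values form a basis of a
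complement of $T_{x}S$. There is a local product decomposition
$\R^{\delta}\times S$, with $\{0\}\times S=S$, in which $\E$ is generated by the
$\partial_{t_{i}}$ and a finitely generated involutive module $\E_{S}$ of
vector fields on $S$.
\end{lem}

\begin{proof}
Choose coordinates with $X_{1}=\partial_{t_{1}}$, such that the hypersurface
$\{t_{1}=0\}$ contains $S$ and is tangent at $x$ to $X_{2},\dots,X_{\delta}$.
The module $\E$ is generated by $\partial_{t_{1}}$ and a row $V$ of vector fields
annihilating $t_{1}$. Involutivity gives $\partial_{t_{1}}V=Vc$. Solving this
linear equation, we get $V=V\vert_{t_{1}=0}\,g$ with $g$ invertible. The fields
$V\vert_{t_{1}=0}$ generate an involutive module on the hypersurface, which
contains the restrictions of the real fields $X_{j}-X_{j}(t_{1})X_{1}$. We
conclude by induction on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
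By the Newlander--Nirenberg theorem, $T^{*}M$ is a complex manifold. Its tangent
space at the zero covector $0_{x}$ is $\mathbb{T}_{x}M$. The complex subspace
$T_{x}^{*}M+\J T_{x}^{*}M=\mathrm{Im}\,P_{x}\oplus T^{*}_{x}M$ has real
codimension $2m$, by Lemma \ref{linear}. Choose a germ $W$ of complex
submanifold through $0_{x}$, tangent to a complement of this subspace. It
projects diffeomorphically onto a submanifold $S\subset M$, with
$T_{x}S\oplus\mathrm{Im}\,P_{x}=T_{x}M$. Give $S$ the complex structure whose
$(0,1)$-vectors are the projections of the $i$-eigenvectors of $J^{\J,D}$ tangent
to $W$, and let $z$ be holomorphic coordinates centered at $x$. Each
$\partial_{\bar z_{j}}$ is the projection of a smooth section of $L\vert_{S}$,
hence the restriction to $S$ of an element of $\E$.

Apply Lemma \ref{split}, with real fields of the form $X_{i}=P\xi_{i}$. The module
$\E_{S}$ contains the $\partial_{\bar z_{j}}$. It is therefore generated by them
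and by finitely many $(1,0)$-fields, which we take as the columns of a matrix
$f$. Since $[\partial_{\bar z_{j}},\E_{S}]\subset\E_{S}$, we have $\db f=fa$ with
$a$ smooth. By Theorem \ref{dbar}, these fields can be replaced by holomorphic
ones. The latter vanish at $0$, because $\dim E_{x}=\delta+m$. By faithful
flatness, the $\Oh_{0}$-module $\F$ which they generate consists of all the
holomorphic fields in $\E_{S}$. In particular, it is involutive.
\end{proof}

\begin{cor}\label{analytic}
If $J^{\J,D}$ is integrable, then in an adapted chart each set
$\{\mathrm{type}\geq j\}$ is the product of $\R^{\delta}$ with a complex analytic
subset of $\C^{m}$. The non-regular points form a set of real codimension at
least two.
\end{cor}

\begin{proof}
Let $Z$ be the matrix of a system of generators of $\F$. The type at $(t,z)$ is
$m-\mathrm{rank}\,Z(z)$.
\end{proof}

\subsection{Commuting generators}

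\begin{proof}[Proof of Theorem \ref{main} ii) and iii)]
Fix an adapted chart and let $\mathcal R=\C[[t,z]]$. For a smooth germ $\phi$, let
$\hat\phi\in\mathcal R$ be its Taylor series with $\bar z$ set equal to zero. The
module $\bar\E$ is generated by the $\partial_{t_{i}}$, the $\partial_{z_{j}}$ and
$\bar\F$. The coefficients of the elements of $\bar\F$ are annihilated by
$\phi\mapsto\hat\phi$. So every element of $\bar\E$ induces a derivation of
$\mathcal R$, compatibly with brackets.

Let $\mathcal V$ be the free $\mathcal R$-module, of rank $n$, obtained from the
germs of complex $1$-forms by this change of scalars. The connection $D$ induces
operators $D_{y}$ on $\mathcal V$, where $y$ runs through the coordinates
$t_{i},z_{j}$. The map $P$ induces a map $\hat P$ from $\mathcal V$ to the
derivations of $\mathcal R$, which satisfies (\ref{PP}). By Lemma \ref{linear},
the image of $P$ is generated by the $\partial_{t_{i}}$, $\F$ and $\bar\F$. Hence
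the image of $\hat P$ is
\begin{equation}\label{image}
\mathcal R\partial_{t_{1}}\oplus\dots\oplus\mathcal R\partial_{t_{\delta}}
\oplus\mathcal R\F .
\end{equation}

Let $\varphi$ be the map of free $\mathcal R$-modules induced by
$(T^{\C}M)^{*}\rightarrow\mathbb{T}^{\C}M/\bar L$, and let
$\mathcal N\subset\mathcal V$ be its kernel. Choose $u_{y}\in\Gamma(\bar L)$ with
$\rho u_{y}=\partial_{y}$. By Proposition \ref{criterion}, $[u_{y},\cdot]_{D}$
descends to an operator $\nabla_{y}$ on the sections of
$\mathbb{T}^{\C}M/\bar L$, which obeys the Leibniz rule for $\partial_{y}$.
Since $[u_{y},\xi]_{D}=D_{y}\xi$, we have
$\nabla_{y}\circ\varphi=\varphi\circ D_{y}$. It follows that $\mathcal N$ is
preserved by all $D_{y}$, and that each ideal of minors of $\varphi$ is preserved
by all $\partial_{y}$. Such an ideal is $0$ or $\mathcal R$. Thus $\mathcal N$ is a
direct summand of $\mathcal V$, with fiber $\bar K_{x}$ at the origin, and
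$\mathcal V/\mathcal N$ is free of rank $\delta+m$.

Since $\partial_{y},\partial_{y'}\in\bar\E$, the curvature
$R^{D}_{\partial_{y},\partial_{y'}}$ takes values in $\bar K$. The connection
induced on $\mathcal V/\mathcal N$ is therefore flat, and has a parallel basis.
Lift this basis to $\theta^{1},\dots,\theta^{\delta+m}\in\mathcal V$. The formula
$P\xi=i\rho(\xi-i\J\xi)$ shows that $\hat P$ factors through $\varphi$, so it
vanishes on $\mathcal N$. Consequently the fields $X_{k}:=\hat P\theta^{k}$
generate (\ref{image}), and they commute by (\ref{PP}).

After a constant change of basis, $X_{i}(0)=\partial_{t_{i}}$ for $i\leq\delta$.
There are then unique $c_{ai}\in\mathcal R$ such that the fields
$$
Y_{a}:=X_{\delta+a}-\sum_{i\leq\delta}c_{ai}X_{i},\quad 1\leq a\leq m,
$$
annihilate all $t_{j}$. They generate $\mathcal R\F$. The bracket
$[Y_{a},Y_{b}]$ is a combination of $X_{1},\dots,X_{\delta}$ which annihilates all
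$t_{j}$, so it is zero. Setting $t=0$ gives the required generators.

Suppose that $\J$ is skew-symmetric, so that $P$ is skew-symmetric. Put
$\eta^{a}:=\theta^{\delta+a}-\sum c_{ai}\theta^{i}$. Then $Y_{a}=\hat P\eta^{a}$,
and the matrix $\eta^{a}(Y_{b})$ is skew-symmetric. Let $\omega^{a}$ be the
$dz$-part of $\eta^{a}$ at $t=0$. As $Y_{b}$ has only $\partial_{z}$-components,
(\ref{S}) holds. The values $\eta^{a}(0)$ lie in the kernel of $P_{x}$, which is
spanned by the $dz_{j}$ and $d\bar z_{j}$. They are independent modulo
$\bar K_{x}=\mathrm{Ann}\,\bar E_{x}$, which is spanned by the $d\bar z_{j}$.
Hence the $\omega^{a}$ form a coframe. This proves {\it ii)}.

For real analytic data, the holomorphic coordinates of $T^{*}M$ and the flows
used in Lemma \ref{split} are real analytic, and so is the chart constructed in
{\it i)}. In an analytic adapted chart, the $u_{y}$ can be chosen analytic, by
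(A). The above argument then applies with convergent series in place of
$\mathcal R$. Here the description (\ref{image}) of the image remains valid
because it holds after completion, and a flat holomorphic connection has a
convergent parallel basis. This proves {\it iii)}.
\end{proof}

\subsection{Realization}

Let $M$ be a complex manifold and $\beta:\Lambda^{1,0}M\rightarrow T^{1,0}M$ any
smooth complex linear bundle map. The bundle
$$
L_{\beta}:=T^{0,1}M\oplus\{\beta\xi+\xi,\ \xi\in\Lambda^{1,0}M\}
$$
is complementary to its conjugate, so it defines a generalized complex structure
$\J_{\beta}$. It is skew-symmetric when $\beta$ is, and
$\E=\Gamma(T^{0,1}M)+\beta\,\Gamma(\Lambda^{1,0}M)$. For holomorphic Poisson
$\beta$, these are well-known Courant integrable structures \cite{gualtieri}.

\begin{lem}\label{model}
Let $D$ be a connection which preserves the complex structure of $M$. Assume that
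$R^{D}$ vanishes on $E\times E$ and that
\begin{equation}\label{model-eq}
[\bar X,\beta\xi]^{1,0}=\beta(D_{\bar X}\xi),\quad
[\beta\xi,\beta\eta]=\beta(D_{\beta\xi}\eta-D_{\beta\eta}\xi),
\end{equation}
for all $(0,1)$-fields $\bar X$ and all $\xi,\eta$ in local frames of
$\Lambda^{1,0}M$. Then $J^{\J_{\beta},D}$ is integrable.
\end{lem}

\begin{proof}
The relations (\ref{model-eq}) say that $[\bar X,\beta\xi+\xi]_{D}$ and
$[\beta\xi+\xi,\beta\eta+\eta]_{D}$ are sections of $L_{\beta}$. Apply
Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iv)]
Take a holomorphic coframe $\omega^{a}$, which satisfies (\ref{S}) in the
skew-symmetric case. Define $\beta(\omega^{a})=Y_{a}$, and let $D$ be the flat
connection for which the $\omega^{a}$ and $\bar\omega^{a}$ are parallel. Lemma
\ref{model} settles the case $\delta=0$. In general, take the product with
$\R^{\delta}$, endowed with the trivial connection and the structure
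$X+\xi\mapsto b^{-1}\xi-bX$. Here $b$ is a constant non-degenerate bilinear form,
chosen skew-symmetric in the skew-symmetric case.
\end{proof}

\section{Type change: obstructions and examples}\label{applications}

Taking $m=1$ and $Y_{1}=z\partial_{z}$ in Theorem \ref{main} {\it iv)}, we see
that, without a symmetry assumption, type change occurs in every dimension
$n\geq2$. By Theorem \ref{symmetric}, it never occurs for symmetric structures.
The skew-symmetric case lies in between.

\subsection{Skew-symmetric structures}

\begin{thm}\label{skew}
Let $\J$ be skew-symmetric, with $J^{\J,D}$ integrable, and let $x$ be a
non-regular point of type $m$. The common zero set of the transverse foliation has
complex dimension at least $2$ and at most $m-1$. In particular, $m\geq3$ and
$n\geq6$, and the set of non-regular points has real dimension at least
$n-2m+4$ at $x$.
\end{thm}

\begin{proof}
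Let $I\subset\Oh_{0}$ be the ideal generated by the coefficients of the elements
of $\F$, and $A$ its zero set. Since $x$ is not regular, $I\neq0$ and
$\dim A\leq m-1$. Take $Y_{a}$ and $\omega^{a}$ as in Theorem \ref{main}
{\it ii)}. The series $\omega^{c}(Y_{b})$ generate $\hat I$. The expression
$\tau_{abc}:=Y_{a}(\omega^{c}(Y_{b}))$ is skew-symmetric in $b,c$, while
$$
\tau_{abc}-\tau_{bac}=d\omega^{c}(Y_{a},Y_{b})\in\hat I^{2}.
$$
A tensor which is symmetric in its first two indices and skew-symmetric in its
last two is zero. Hence $\tau_{abc}\in\hat I^{2}$ and
$Y_{a}(\hat I)\subset\hat I^{2}$. By the faithful flatness of completion,
\begin{equation}\label{square}
\F(I)\subset I^{2}.
\end{equation}

By Nakayama's lemma, $\F$ has $m$ holomorphic generators. Let $Z$ be their matrix.
It differs from the matrix of the $Y_{a}$ by an invertible formal factor. By
(\ref{S}), the lowest order term of $Z$ is skew-symmetric, up to constant
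invertible factors. Choose $v\in\C^{m}$ at which this term is not zero, and set
$p_{\nu}=v/\nu$ and $s_{\nu}=|Z(p_{\nu})|$. Then $s_{\nu}\rightarrow0$, and
$Z(p_{\nu})/s_{\nu}$ tends to a matrix $Z_{\infty}$ of rank at least two.

For a unit vector $c\in\C^{m}$, consider the real curve with
$\dot\gamma_{\nu}=Z(\gamma_{\nu})c/s_{\nu}$ and $\gamma_{\nu}(0)=p_{\nu}$. From
(\ref{square}),
$$
\Big|\frac{d}{dt}Z(\gamma_{\nu}(t))\Big|\leq C|Z(\gamma_{\nu}(t))|^{2}/s_{\nu}.
$$
On an interval $|t|\leq t_{0}$, independent of $\nu$, the curve therefore exists
and satisfies $|Z(\gamma_{\nu}(t))|\leq2s_{\nu}$ and
$|Z(\gamma_{\nu}(t))-Z(p_{\nu})|\leq4C|t|s_{\nu}$. Integrating,
$$
\gamma_{\nu}(t)=p_{\nu}+tZ(p_{\nu})c/s_{\nu}+O(t^{2}),
$$
uniformly in $\nu$. For fixed $t$, the limit points of $\gamma_{\nu}(t)$ lie in
$A$. So the distance from $tZ_{\infty}c$ to $A$ is $O(t^{2})$, and the tangent
cone of $A$ contains the image of $Z_{\infty}$. An analytic germ has the same
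dimension as its tangent cone \cite{whitney}, whence $\dim A\geq2$. Finally,
all points of $\R^{n-2m}\times A$ are non-regular.
\end{proof}

We can now remove the regularity hypothesis from the main theorem of
\cite{david}.

\begin{cor}\label{final}
Let $M$ be connected. Suppose that $\J$ is symmetric, or that $\J$ is
skew-symmetric and $\dim M\leq4$. Then $J^{\J,D}$ is integrable if and only if $E$
has constant rank and the conditions of Proposition \ref{criterion} c) hold on
all of $M$.
\end{cor}

\begin{proof}
Combine Proposition \ref{criterion} with Theorems \ref{symmetric} and \ref{skew}.
\end{proof}

\begin{rem}{\rm
Corollary 17 of \cite{david} deduces the integrability of $J^{\J,D}$ from the
Courant integrability of $\J$, for suitable connections. Theorem \ref{skew} limits
this method. For a Courant integrable structure with type change on a
four-manifold, such as those of \cite{cg}, no connection makes $J^{\J,D}$
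integrable, even in a neighborhood of one non-regular point.}
\end{rem}

The bounds of Theorem \ref{skew} are attained on compact manifolds.

\begin{exa}\label{compact}{\rm
Let $p:M\rightarrow\C P^{1}$ be the twistor space of a flat four-torus. It is the
quotient of the total space of $V=\Oh(1)\oplus\Oh(1)$ by a lattice of holomorphic
sections, acting by translations. Its vertical tangent bundle is $p^{*}V$. A
non-zero holomorphic section $s$ of $\Lambda^{2}V=\Oh(2)$ defines a vertical
holomorphic Poisson bivector $\beta$. The structure $\J_{\beta}$ is skew-symmetric
and Courant integrable. It has type $3$ on the fibers over the zeros of $s$, and
type $1$ elsewhere.

Split the restriction map $\Lambda^{1,0}M\rightarrow p^{*}V^{*}$ smoothly, so that
$\Lambda^{1,0}M\cong p^{*}(V^{*}\oplus\Lambda^{1,0}\C P^{1})$. Let $D$ be the
pull-back of the direct sum of Chern connections on $V^{*}$ and
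$\Lambda^{1,0}\C P^{1}$. If $\xi,\eta$ are pull-backs of local holomorphic
sections, then $\beta\xi$ and $\beta\eta$ are holomorphic, vertical and
translation invariant, and all terms of (\ref{model-eq}) vanish. The curvature is
pulled back from $\C P^{1}$ and $p_{*}E\subset T^{0,1}\C P^{1}$, so $R^{D}$
vanishes on $E\times E$. By Lemma \ref{model}, $J^{\J_{\beta},D}$ is integrable.
Products with flat symplectic tori give examples in all even dimensions
$n\geq6$, whose non-regular set has dimension $n-2$.}
\end{exa}

\subsection{Divergence for smooth data}

We end by showing that, for smooth data, the generators in Theorem \ref{main}
{\it ii)} cannot always be chosen convergent. The example rests on a phenomenon
known from \cite{dr,chaperon}: for vector fields in the Siegel domain, small
divisors may obstruct holomorphic solutions without obstructing smooth ones.

\begin{lem}\label{siegel}
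There are a linear vector field $X$ and a holomorphic function $h$ on
$(\C^{3},0)$ such that:

i) every holomorphic germ annihilated by $X$ is constant;

ii) $Xu=h$ has no holomorphic solution near $0$;

iii) there is a smooth germ $f$ with $Xf=h$ and $\bar Xf=0$.
\end{lem}

\begin{proof}
Choose an irrational $\lambda\in(1,2)$ and integers
$0<q_{\nu}\leq p_{\nu}\leq2q_{\nu}$, with $q_{\nu}$ strictly increasing, such that
$\varepsilon_{\nu}:=(1+i)(p_{\nu}-\lambda q_{\nu})$ satisfies
$|\varepsilon_{\nu}|\leq e^{-q_{\nu}^{2}}$. On the polydisc $|z_{j}|<1/2$, let
$$
X=z_{1}\partial_{z_{1}}+iz_{2}\partial_{z_{2}}-(1+i)\lambda z_{3}\partial_{z_{3}},
\quad u_{\nu}=(z_{1}z_{2})^{p_{\nu}}z_{3}^{q_{\nu}},\quad h=\sum u_{\nu}.
$$
Every non-constant monomial is an eigenvector of $X$ with non-zero eigenvalue,
which gives {\it i)}. Since $Xu_{\nu}=\varepsilon_{\nu}u_{\nu}$ and
$\sum u_{\nu}/\varepsilon_{\nu}$ diverges, {\it ii)} holds.

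Put $s=|z_{1}z_{2}z_{3}|$, $r=|z_{1}z_{2}|^{\lambda}|z_{3}|$ and
$T=\log|z_{1}|-i\log|z_{2}|$. Where $s\neq0$,
$$
XT=1,\quad \bar XT=Xr=\bar Xr=0,\quad s^{2}\leq r,\quad |T|\leq\log(1/s).
$$
Let $\chi$ be a smooth function which is $0$ near $0$ and $1$ on $[1,\infty)$, and
set $\chi_{\nu}=\chi(r/|\varepsilon_{\nu}|^{2})$. Define
$f_{\nu}=u_{\nu}\Theta_{\nu}$, where
$$
\Theta_{\nu}:=\frac{1-\chi_{\nu}e^{-\varepsilon_{\nu}T}}{\varepsilon_{\nu}}
=\frac{1-\chi_{\nu}}{\varepsilon_{\nu}}
+\chi_{\nu}\frac{1-e^{-\varepsilon_{\nu}T}}{\varepsilon_{\nu}}.
$$
Each $f_{\nu}$ is smooth on the polydisc, with $Xf_{\nu}=u_{\nu}$ and
$\bar Xf_{\nu}=0$. The derivatives of order $k$ of $\chi_{\nu}$ are $O(s^{-k})$,
uniformly in $\nu$. On the support of $1-\chi_{\nu}$ we have
$s\leq|\varepsilon_{\nu}|$. Moreover, the last fraction is bounded by
$|T|e^{|T|}\leq s^{-2}$, and its derivatives of order $k$ are $O(s^{-k-2})$.
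Hence the derivatives of order $k$ of $f_{\nu}$ are bounded by
$C_{k}q_{\nu}^{k}s^{q_{\nu}-k-2}$. As $s\leq1/8$, the series $f=\sum f_{\nu}$
converges with all its derivatives.
\end{proof}

\begin{exa}\label{divergent}{\rm
With $X,h,f$ as in Lemma \ref{siegel}, consider on $\C^{3}\times\C$ the fields
$$
Z_{1}=X+hw\partial_{w},\quad Z_{2}=w^{2}\partial_{w}.
$$
They satisfy $[Z_{1},Z_{2}]=hZ_{2}$, so $[Z_{1},e^{-f}Z_{2}]=0$. Define
$$
\beta(dz_{1})=Z_{1},\quad\beta(dz_{2})=e^{-f}Z_{2},\quad\beta(dz_{3})=\beta(dw)=0.
$$
Let $D$ be the real connection for which $dz_{1},dz_{3},dw$ are parallel and
$D(dz_{2})=-\db f\otimes dz_{2}$. Then (\ref{model-eq}) holds. Up to sign, the only
non-zero curvature forms are $\partial\db f$ and $\partial\db\bar f$. They vanish on
$E\times E$, because $Xf=h$ and $X\bar f=0$ are holomorphic and $f$ does not depend
on $w$. By Lemma \ref{model}, $J^{\J_{\beta},D}$ is integrable. The standard chart
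is adapted, and its transverse foliation $\F$ is freely generated by
$Z_{1},Z_{2}$.

Suppose that $\F$ had commuting holomorphic generators. After a constant linear
change, two of them would be $aZ_{1}+bZ_{2}$ and $cZ_{1}+dZ_{2}$, with
$a(0)=d(0)=1$ and $b(0)=c(0)=0$. Expand their bracket in the basis $Z_{1},Z_{2}$
and restrict the coefficients to $w=0$. The first coefficient gives $X(c/a)=0$, so
$c=0$ on $w=0$. The second then gives $X(d)+hd=0$, that is, $X(-\log d)=h$. This
contradicts Lemma \ref{siegel} {\it ii)}.}
\end{exa}

\end{document}
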